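\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\sS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\nn}{\mathbf n}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\interior}{\operatorname{int}}
\renewcommand{\epsilon}{\varepsilon}

\title[Singular physical measures of sectional-hyperbolic attracting sets]
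{The optimal bound on the number of singular physical measures of
sectional-hyperbolic attracting sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araujo showed that a connected singular-hyperbolic attracting set of a $C^2$ flow in dimension three carries at most $2s_L$ ergodic physical measures with a singularity in their support, where $s_L$ is the number of Lorenz-like singularities. We prove this bound for every sectional-hyperbolic attracting set of a H\"older-$C^1$ vector field, in any dimension. Examples built from geodesic flows show that it is attained for every $s_L$ and every center-unstable dimension. We also prove that the number of these measures is upper semicontinuous, and that it is at most $s_L$ on a $C^r$ open and dense set of vector fields, for every $r>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

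The attractor observed by Lorenz \cite{Lo}, modelled geometrically in \cite{ABS,GW} and confirmed by Tucker \cite{Tu}, contains an equilibrium accumulated by regular orbits, and so is not hyperbolic. Morales, Pacifico and Pujals \cite{MPP} identified the weaker structure that it does have, singular hyperbolicity. Its higher dimensional version is sectional hyperbolicity \cite{MM}, which covers the multidimensional Lorenz attractors of Bonatti, Pumari\~no and Viana \cite{BPV}.

The statistics of such a flow $\phi_t$ are described by its \emph{physical measures}. These are the invariant probabilities $\mu$ whose \emph{basin}
\[
B(\mu)=\Big\{x:\ \frac1t\int_0^t\delta_{\phi_u(x)}\,du\to\mu
\text{ weakly as } t\to+\infty\Big\}
\]
has positive volume. For smooth flows, a hyperbolic attractor has exactly one \cite{BR}, and so does a sectional-hyperbolic attractor \cite{APPV,LY}. Without transitivity there are finitely many \cite{A21}.

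Araujo \cite{A22} bounded the number of those whose support contains a singularity, for three-dimensional flows, and proposed five conjectures. They concern higher dimensions, semicontinuity, generic vector fields, perturbations of attractors and $C^1$ vector fields. Here we prove the bound in all dimensions, show that it remains optimal, and settle the five conjectures, one of them after a necessary correction.

\subsection{Definitions and statements of results}

\subsubsection{Sectional-hyperbolic attracting sets}

Let $G$ be a $C^1$ vector field on a closed Riemannian manifold $M$, with flow $\phi_t$. We call $G$ \emph{H\"older-$C^1$} if its derivative is H\"older continuous. A \emph{trapping region} is a compact set $U$ with $\phi_t(U)\subset\interior U$ for all $t>0$. It defines the \emph{attracting set} $\Lambda=\Lambda_G=\bigcap_{t>0}\phi_t(U)$, with \emph{basin of attraction} $\cB=\bigcup_{t>0}\phi_{-t}(U)$. An \emph{attractor} is a transitive attracting set.

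The set $\Lambda$ is \emph{sectional-hyperbolic} if its singularities are hyperbolic and there are a continuous invariant splitting $T_\Lambda M=E^s\oplus E^{cu}$, of dimensions $d_s\ge1$ and $d_{cu}\ge2$, and constants $K,\theta>0$ such that
\[
\|D\phi_t|E^s_x\|\le K^{-1}e^{-\theta t},\qquad
\|D\phi_t|E^s_x\|\,\|D\phi_{-t}|E^{cu}_{\phi_tx}\|\le K^{-1}e^{-\theta t},\qquad
|\det D\phi_t|P|\ge Ke^{\theta t}
\]
for all $x\in\Lambda$, $t\ge0$ and all $2$-planes $P\subset E^{cu}_x$.

Area expansion allows at most one contracting eigenvalue on $E^{cu}_\sigma$ at a singularity $\sigma\in\Lambda$. So $\dim W^s(\sigma)$ is $d_s$ or $d_s+1$. In the second case $\sigma$ is \emph{Lorenz-like} (``generalized Lorenz-like'' in \cite{A22}). We write $s_L$ for the number of Lorenz-like singularities in $\Lambda$.

\subsubsection{Physical measures}

A measure is \emph{singular} if its support contains a singularity. We write $s=s(G)$ for the number of singular ergodic physical measures supported in $\Lambda$. We rely on the following known facts.

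\begin{theorem}\label{thm:known}
Let $\Lambda$ be a sectional-hyperbolic attracting set of a H\"older-$C^1$ vector field.
\begin{enumerate}
\item $\Lambda$ supports finitely many physical measures. They are ergodic SRB measures, and their basins cover Lebesgue almost all of $\cB$.
\item The support of each such measure $\mu$ contains an open $d_{cu}$-dimensional disk $D_\mu$, tangent to $E^{cu}$, almost every point of which lies in $B(\mu)$. If $\mu$ is not singular, then $\supp\mu$ is a hyperbolic attractor.
\end{enumerate}
\end{theorem}

Item (1) is \cite[Theorem A]{A21}. In item (2), $D_\mu$ is obtained by flowing a typical Pesin unstable disk; see \cite[Proposition 3.3]{A22} and its proof. That proof is written for $C^2$ fields, but the Pesin theory it uses needs only a H\"older derivative \cite{BP}.

\subsubsection{Statements of the results}

Theorem A of \cite{A22} gives $s\le2s_L$ when $\dim M=3$, $G$ is $C^2$ and $\Lambda$ is connected. We remove the first and last hypotheses and weaken the second.

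\begin{maintheorem}\label{mthm:bound}
Every sectional-hyperbolic attracting set of a H\"older-$C^1$ vector field satisfies $s\le2s_L$.
\end{maintheorem}

For $(d_s,d_{cu})=(1,2)$, equality is attained by \cite[Theorem C]{A22}. It is in fact attained in every center-unstable dimension.

\begin{maintheorem}\label{mthm:sharp}
Let $d_{cu}\ge2$, $d_s\ge d_{cu}+1$ and $m\ge1$. There is a $C^\infty$ vector field on a closed manifold having a connected sectional-hyperbolic attracting set with these dimensions, with exactly $m$ singularities, all Lorenz-like, and exactly $2m$ physical measures, all singular.
\end{maintheorem}

Such examples are exceptional. Let $\cV$ be a $C^1$ open set of vector fields with a common trapping region whose attracting set is sectional-hyperbolic. The function $s_L$ is locally constant on $\cV$.

\begin{maintheorem}\label{mthm:generic}
\begin{enumerate}
\item On the H\"older-$C^1$ fields of $\cV$, both $s$ and the total number of physical measures supported in the attracting set are upper semicontinuous for the $C^1$ topology.
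\item For every $1<r\le\infty$, the inequality $s\le s_L$ holds on a $C^r$ open and $C^r$ dense subset of the $C^r$ fields of $\cV$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{mcor:attractor}
Let $\Lambda$ be a sectional-hyperbolic attractor of a $C^1$ field $G$, containing some singularity. There are a singularity $\sigma\in\Lambda$ and a trapping region $U$ for $\Lambda$ such that, for all $Y$ sufficiently $C^1$ close to $G$, every attracting set of $Y$ in $U$ contains the continuation of $\sigma$. If $Y$ is H\"older-$C^1$, then it has exactly one physical measure supported in $U$, and this measure is singular.
\end{maincorollary}

\begin{maincorollary}\label{mcor:C1}
The inequality $s\le s_L$ holds on a $C^1$ residual subset of $\cV$.
\end{maincorollary}

We make some comments on these statements and on earlier work.

\begin{enumerate}
\item Theorem~\ref{mthm:bound}, Theorem~\ref{mthm:generic}(1) and the two corollaries prove Conjectures 1, 3, 4 and 5 of \cite{A22} (we use the numbering of the April 2022 version). Corollary~\ref{mcor:attractor} also extends the theorem of Morales \cite{Mo} to all dimensions, and lowers to one the bound in \cite[Corollary B]{A22}.

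\item Conjecture 2 of \cite{A22} asks for $s<s_L$ on an open and dense set. As written this is false: by Corollary~\ref{mcor:attractor}, $s=s_L=1$ near the attractors of \cite{GW,BPV}. Theorem~\ref{mthm:generic}(2) is the corrected statement, and these attractors show that it is optimal for every $d_{cu}$.

\item The idea of counting the two sides of each singularity, and separating measures by the Hopf argument, comes from \cite{A22}. There, the connecting lemma of Bautista and Morales \cite{BM} is used to reach a side; see \cite{BSS} for a codimension one version of that lemma. Proposition~\ref{pr:side} replaces this step and holds for every $d_{cu}$. It assigns to each singular measure a side of \emph{some} singularity; we do not claim that a given singularity lies in at most two supports.

\item The growth of center-unstable disks to a uniform size, used in Proposition~\ref{pr:ball}, is due to Crovisier and Yang \cite{CY} and to Araujo \cite{A21}. We include a short proof because we also need to prescribe the center of the disks.

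\item Robust transitivity on a $C^1$ open and dense set is proved in \cite{CY} by means of the $C^1$ connecting lemma, which is not available for Theorem~\ref{mthm:generic}(2). The merging of two Lorenz attractors is studied for a family of $3$-flows in \cite{BBP}. Semicontinuity of the number of physical measures is known for diffeomorphisms with mostly contracting center \cite{DVY}. The semicontinuity argument for Corollary~\ref{mcor:C1} follows the approach of \cite[Theorem 6.2]{CWYZ}, which treats attractors; see also \cite{Qiu}.
\end{enumerate}

\subsection{Possible extension of the results}

The bound $2s_L$ is optimal as a function of $s_L$ and $d_{cu}$. Our examples need $d_s\geq d_{cu}+1$, and we do not know whether equality can occur when $d_{cu}\ge3$ and $d_s\le d_{cu}$.

\subsection{Organization of the text}

Section~\ref{sec:examples} constructs the examples of Theorem~\ref{mthm:sharp}. Section~\ref{sec:bound} proves Theorem~\ref{mthm:bound} and does not depend on Section~\ref{sec:examples}. Section~\ref{sec:variation} proves Theorem~\ref{mthm:generic} and the corollaries. Throughout, $k=d_{cu}-1$.

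\section{Description of the examples}\label{sec:examples}

Put $d=d_s$, so that $d\ge k+2$.

\subsection{Overview of the construction}

We want the unstable manifold of a singularity to run inside an invariant hypersurface that separates two basins. For $k=1$, stable manifolds of periodic orbits serve this purpose. In general we have to place the unstable sphere $\sS^{k-1}$ transversally to the weak-stable foliation of a hyperbolic set. The fibers of the unit tangent bundle of a hyperbolic $k$-manifold are such spheres.

The flow is assembled from three kinds of blocks. The block $\mathsf L$ contains the singularity. The block $\mathsf S$ separates the orbits coming from its two sides. Copies of the block $\mathsf H$ supply expansion and return each family of orbits to the side it came from.

\subsection{A geodesic flow with exits}

By Millson \cite{Mil}, there is a closed hyperbolic $(k+1)$-manifold containing an embedded, two-sided, nonseparating, totally geodesic hypersurface. By Sullivan \cite{Su}, it has a stably parallelizable finite cover. Some component of the preimage of the hypersurface is still nonseparating. Cut the cover along this component and join two copies of the result end to end. We obtain a compact, connected, stably parallelizable hyperbolic manifold $N$, with nonempty totally geodesic boundary $\Sigma$, whose interior contains a closed two-sided totally geodesic hypersurface $\Sigma_0$.

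Write $N=\widetilde N/\Gamma$ with $\widetilde N\subset\HH^{k+1}$ convex, and let $\widehat N=\HH^{k+1}/\Gamma$. Each boundary hyperplane $\Pi$ of $\widetilde N$ cuts off an open round ball $D_\Pi$ of the sphere at infinity $\sS^k$. These balls are disjoint. Their union is the complement of the limit set, and is dense. Distinct boundary hyperplanes are at distance at least some $\beta>0$, and the translates of each one accumulate at every limit point.

We use the hyperboloid model. To a unit vector $v$ at $x$ we attach the null vector $\ell=x+v$, whose ray is the forward endpoint of $v$. The geodesic flow acts by $\ell\mapsto e^t\ell$. The level sets of $\ell$ are the strong-stable leaves; they are Euclidean spaces, contracted by $e^{-t}$. The Lorentz length of $d\ell$ is a norm on the directions transverse to the weak-stable leaves, and the flow multiplies it by $e^t$.

For a hyperplane with unit normal $\nn$, let $\varrho$ be the signed distance from it to $x$, and put $h=\langle x+v,\nn\rangle$ and $h^-=\langle x-v,\nn\rangle$. Then
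\begin{equation}\label{eq:h}
\dot h=h,\qquad \dot h^-=-h^-,\qquad h+h^-=2\sinh\varrho,\qquad h\le e^\varrho .
\end{equation}
Let $h_\Pi$ be defined by the outward normal $\nn_\Pi$ of a boundary hyperplane, and set
\[
\cT=\{v\in T^1\HH^{k+1}:\ h_\Pi(v)\le2\text{ for all }\Pi\}/\Gamma .
\]
This is a connected manifold with boundary, whose interior contains $T^1N$. On the boundary, $\ell=2(p+\nn_\Pi)$ with $p\in\Pi$. So $\partial\cT$ is a vector bundle over $\Sigma$ whose fibers are strong-stable leaves. An orbit leaves $\cT$ exactly when its endpoint lies in some $D_\Pi$. All other orbits accumulate only on the compact set of geodesics contained in $N$.

\begin{lemma}\label{le:f}
For $p\in\Sigma$, let $f(p)\in\Sigma$ be the point over which the orbit of the inward normal at $p$ leaves $\cT$, when it does. Then $f$ expands lengths by at least $e^\beta$, and the image under $f$ of each component of $\Sigma$ is all of $\Sigma$.
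\end{lemma}

\begin{proof}
The orbit starts with $\ell=p-\nn_\Pi$ and leaves at a time $t$ with $e^t\ell=2(p'+\nn_{\Pi'})$. Here $\Pi'\ne\Pi$, because $h_\Pi=-1$ initially. By \eqref{eq:h}, $2e^{-t}=\langle\ell,\nn_{\Pi'}\rangle\le e^{-\beta}$. Hence $|dp'|=\frac12e^t|dp|\ge e^\beta|dp|$. The endpoints of the inward normals to $\Pi$ fill $\sS^k\setminus\overline{D_\Pi}$, which contains every other ball $D_{\Pi'}$. Every component of $\Sigma$ has a lift other than $\Pi$, and the last claim follows.
\end{proof}

\subsection{A transversal with a neck}

Over a collar of $\Sigma_0$, let $h_0,h_0^-$ be the functions of \eqref{eq:h} for a choice of normal to $\Sigma_0$. Fix $q\in\Sigma_0$.

\begin{lemma}\label{le:X}
There are a connected sum $X=X_+\cup X_-$ of two copies of $\Sigma$, with neck $X_0=X_+\cap X_-\cong\sS^{k-1}$, and a smooth map $v:X\to T^1N$ transverse to the weak-stable foliation, with the following property. A neighborhood of $X_0$ is mapped diffeomorphically onto a neighborhood of the equator $T^1_q\Sigma_0$ in $T^1_qN$, and $X_\pm$ corresponds there to $\pm h_0\ge0$.
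\end{lemma}

\begin{proof}
Lift $q$ and $\Sigma_0$ to a point and a hyperplane $\Pi_0$, bounding open hemispheres $H_\pm\subset\sS^k$. Since $\Sigma_0$ is interior to the convex core $N$, both hemispheres contain limit points. So there are boundary hyperplanes $\Pi_\pm$, on the two sides of $\Pi_0$, as far from it as we wish.

Let $\xi_\pm(p)$ be the endpoint of the inward normal at $p\in\Pi_\pm$. Then $K_\pm=\xi_\pm^{-1}(\overline{H_\mp})$ is a round ball in $\Pi_\pm$, whose radius tends to zero as $\Pi_\pm$ recedes. We may thus assume that a slightly larger ball $K'_\pm$ embeds in $\Sigma$.

Put $X_\pm=\Sigma\setminus\interior K_\pm$, and glue these manifolds by using $\xi_\pm$ to identify their collars with the two sides of $\partial H_+$. The gluing map of the boundaries is conformal and extends to the balls, so $X$ is a connected sum.

Outside $K'_\pm$, let $v(p)$ be the inward normal. For $p\in K'_\pm\setminus\interior K_\pm$, let $v(p)$ be the unit vector at $x(p)$ pointing to $\xi_\pm(p)$. Here $x(p)\in\widetilde N$ is smooth, equals $q$ near $\partial K_\pm$, and equals $p$ near $\partial K_\pm'$. The endpoint of $v(p)$ is a local diffeomorphism of $p$, which is the required transversality.
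\end{proof}

\subsection{The blocks}

A \emph{block} is a manifold with boundary, of dimension $k+1+d$, carrying a smooth vector field transverse to the boundary and a smooth invariant foliation with $d$-dimensional Euclidean leaves. We denote the tangent bundle of the foliation by $E^s$. The \emph{entry} boundary has the form $Z\times(\text{open ball of }\RR^d)$, and the \emph{exit} boundary is an open subset of $Z'\times\RR^d$. Here $Z,Z'$ are closed $k$-manifolds, and the foliation is tangent to the second factor. The flow induces a partially defined \emph{transition map} from $Z$ to $Z'$.

Let $\Sigma_\pm$ be two copies of $\Sigma$, and fix a metric on $X$.

\begin{lemma}\label{le:blocks}
There are constants $c,C>0$ and three blocks, satisfying $\|D\phi_t|E^s\|\le Ce^{-t}$ for $t\ge0$, as follows.
\begin{enumerate}
\item[$(\mathsf L)$] $Z=\Sigma_+\sqcup\Sigma_-$ and $Z'=X$. There is one singularity $\sigma$, with eigenvalue $-2$ on $E^s$ and eigenvalues $-1,2,\dots,2$ modulo $E^s$. Its stable manifold meets the entry in the fibers over two points $p_\pm\in\Sigma_\pm$. The transition sends $\Sigma_\pm\setminus\{p_\pm\}$ to $X_\pm\setminus X_0$ and multiplies lengths by at least $c$.
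\item[$(\mathsf S)$] $Z=X$ and $Z'=\Sigma_+\sqcup\Sigma_-$. There are no singularities. Where defined, the transition sends $X_\pm\setminus X_0$ to $\Sigma_\pm$ and multiplies lengths by at least $c$.
\item[$(\mathsf H)$] $Z=Z'=\Sigma$. There are no singularities, and the transition is $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The block $\mathsf L$.} Let $W$ be the elementary cobordism from $\Sigma_+\sqcup\Sigma_-$ to $X$ given by one $1$-handle with belt sphere $X_0$; see \cite[\S3]{Milnor}. Take a gradient-like field on $W$ equal to $\dot a=-a$, $\dot u=2u$, with $(a,u)\in\RR\times\RR^k$, near its only zero. Let $\mathsf L=W\times\RR^d$, with $\dot w=-2w$ on the second factor. Near $p_\pm$ the transition is $u\mapsto(u/|u|,\pm|u|^{1/2})$, up to composition with fixed diffeomorphisms. This gives the lower bound on its derivative near $p_\pm$, and compactness gives it elsewhere.

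\emph{A skew product.} Fix a small $\eta>0$, and define subsets of $\cT\times\RR$ by
\[
A=\{(v,z):\ |h_0^-|<5\eta,\ |z-h_0|<\eta,\ |z|\le3\eta\},\qquad
\cO=A\cup\{|z|>3\eta\}.
\]
In $A$ the base point of $v$ is taken in the collar of $\Sigma_0$; by \eqref{eq:h} it is within $5\eta$ of $\Sigma_0$. The set $\cO$ is open. Choose a smooth function $F(v,z)$, independent of $v$ outside a compact set, such that
\[
F=2h_0-z\ \text{ on }\overline A,\qquad
\pm F>0\ \text{ for }3\eta\le\pm z\le\tfrac12,\qquad
F=\pm1-z\ \text{ for }\pm z\ge\tfrac12 .
\]
These conditions are compatible, since $2h_0-z$ has the sign of $z$ on $\overline A\cap\{|z|=3\eta\}$. On $\cO\times\RR^{d-k-1}$ consider the geodesic flow in $v$, together with
\[
\dot z=F(v,z),\qquad \dot w=-w .
\]

In $A$, both $h_0^-$ and $z-h_0$ decay like $e^{-t}$, while $h_0$ grows like $e^t$. So an orbit in $A$ with $\pm h_0>0$ passes into $\{\pm z>3\eta\}$, and an orbit with $h_0=0$ converges to $T^1\Sigma_0\times\{0\}\times\{0\}$. The sets $\{\pm z>3\eta\}$ are forward invariant and $z$ tends to $\pm1$ in them. Thus orbits can leave only through $\partial\cT$, and they do so with $z>3\eta$ or with $z<-3\eta$.

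The leaves are the products of the strong-stable leaves with the $(z,w)$ directions. We have $\partial_zF=-1$, and $F$ is constant along the strong-stable leaves, except in the region $3\eta\le|z|\le\frac12$. That region is crossed in bounded time, so $\|D\phi_t|E^s\|\le Ce^{-t}$. The bundle $E^s$ is stably trivial because $N$ is stably parallelizable, and its rank exceeds $k$. It is therefore trivial over any $k$-manifold, and each of the two exits is an open subset of $\Sigma\times\RR^d$.

\emph{Entries.} Let $j:Z\to\interior\cO$ be an embedding whose $v$-component is transverse to the weak-stable foliation. Fix $w_0$ with $|w_0|=1$. Let $I$ be the union of the open balls of a small radius $\epsilon_0$ in the leaves, centered at the points $(j(y),w_0)$. The map $(y,t)\mapsto\phi_t(j(y),w_0)$ is injective, since $|w|$ determines $t$. So for small $\epsilon_0$ the set $I$ is an embedded cross-section, to which forward orbits do not return, and which they leave for $\{|w|<\frac12\}$ by time $1$. The union of $\cO\times\{|w|<\frac12\}$ and the forward orbit of $I$ is a block with entry $I$.

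For $\mathsf H$, replace $\cO$ by $\{z>3\eta\}$ and let $j(p)=(\text{inward normal at }p,\,1)$.

For $\mathsf S$, let $j=(v,\zeta)$ with $v$ as in Lemma~\ref{le:X}. We take $\zeta=h_0\circ v$ on the band around $X_0$ where $|h_0|\le4\eta$, and $\pm\zeta\ge4\eta$ on the rest of $X_\pm$. On the band $h_0^-=-h_0$, so $j(X)\subset\cO$. Since $\dim\cO>2k$, a small perturbation away from the band makes $j$ an embedding. As $h_0$ is constant on local leaves, the whole fiber of $I$ over a point of $X_\pm\setminus X_0$ lies in, or passes into, $\{\pm z>3\eta\}$. Finally, the transverse norm is expanded by the flow. It is comparable to the metric of $X$ at the entry and is twice the metric of $\Sigma$ at the exit. This gives the constant $c$.
\end{proof}

\subsection{Gluing the blocks}

Choose $\kappa\ge1$ with $c^2e^{\kappa\beta}\ge2$. Connect the blocks in two cycles, one for each sign, which share $\mathsf L$ and $\mathsf S$:
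\[
\mathsf L\longrightarrow\mathsf S\longrightarrow
\mathsf H^1_\pm\longrightarrow\cdots\longrightarrow\mathsf H^\kappa_\pm
\longrightarrow\ \text{the entry of $\mathsf L$ over }\Sigma_\pm .
\]
The $\mathsf H^i_\pm$ are copies of $\mathsf H$, and the exit of $\mathsf S$ over $\Sigma_\pm$ leads to $\mathsf H^1_\pm$. Each exit is glued into the next entry by
\[
(y,w)\mapsto\big(y,\ \epsilon w/\sqrt{1+|w|^2}\big),\qquad w\in\RR^d,
\]
where $\epsilon<\min\{\epsilon_0/4,\,1/(2C)\}$.

Take $m$ copies of this system. For $1\le i<m$ add a copy of $\cO\times\{|w|<\frac12\}$, which has two exits and no entry. Glue one exit into the entry of $\mathsf H_+^1$ in the $i$-th system, and the other into the entry of $\mathsf H^1_-$ in the $(i+1)$-th. For this use the same formula, translated to a disjoint ball in the fiber. Finally delete the unused parts of the entries.

With the smooth structure given by flow collars, we obtain a connected manifold $Q$ without boundary. It carries a forward complete smooth vector field $G$ with $m$ singularities, and a smooth invariant bundle $E^s$.

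A forward orbit that stays in one block accumulates only on a fixed compact subset of it. Any other orbit crosses the glued sections infinitely often, and the image of these sections under $\phi_t$, for small $t>0$, is relatively compact. So one compact set is visited by every orbit at arbitrarily large times. It follows that there is a compact invariant set $\Lambda$ attracting all compact subsets of $Q$, and $\Lambda$ is connected because $Q$ is. Choose a trapping region with smooth boundary, double it, and extend $G$. This places $\Lambda$ in a closed manifold.

\subsection{Sectional hyperbolicity}

Let $\cN=T_\Lambda Q/E^s$. We claim that every ergodic measure $\nu$ on $\Lambda$ has the following property: its Lyapunov exponents on $E^s$ are negative and smaller than those on $\cN$, and the two smallest exponents on $\cN$ have positive sum.

For the Dirac measure at a singularity this follows from the eigenvalues. For any other $\nu$, the flow direction gives a zero exponent on $\cN$. It then suffices to see that the exponents are negative on $E^s$ and positive on $\cN/\RR G$. If $\nu$ lives in a single block, they equal $-1$ and $1$. Otherwise its typical orbits go around one of the cycles with positive frequency, returning to a compact part of an entry of $\mathsf L$. Each turn contracts $E^s$ by at least $\frac12$, by the choice of $\epsilon$. It expands $\cN/\RR G$ by at least $c^2e^{\kappa\beta}\ge2$. This proves the claim.

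A continuous subadditive cocycle over a compact system that has negative growth rate for every ergodic measure has uniformly negative growth rate \cite{Sch}. Apply this to the logarithms of
\[
\|D\phi_t|E^s\|,\qquad \|D\phi_t|E^s\|\,\|(D\phi_t|\cN)^{-1}\|,\qquad
\|{\textstyle\bigwedge^2}(D\phi_t|\cN)^{-1}\| .
\]
All three quantities decay exponentially, uniformly on $\Lambda$. By the decay of the second, the graph transform gives a continuous invariant complement $E^{cu}\cong\cN$ of $E^s$. So $\Lambda$ is sectional-hyperbolic with the prescribed dimensions, and its singularities are Lorenz-like.

\subsection{Proof of Theorem~\ref{mthm:sharp}}

Call the $2m$ entries of the blocks $\mathsf L$, over $\Sigma_+$ and over $\Sigma_-$, \emph{gates}. By Lemma~\ref{le:blocks}, no orbit crosses two different gates.

Let $\mu$ be a physical measure supported in $\Lambda$. The disk $D_\mu$ is transverse to $E^s$, and $\bigcup D_\Pi$ is open and dense in $\sS^k$. So an open subset of $D_\mu$ leaves its block. Repeating this, we see that $\supp\mu$ meets a gate. Every orbit in $B(\mu)$ then crosses that gate. By Theorem~\ref{thm:known}(1), each gate is crossed by an orbit in some basin. Hence there are at least $2m$ physical measures.

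Suppose that $\mu$ is not singular. Then $\supp\mu$ is a hyperbolic attractor and contains the unstable manifolds of its points. Typical orbits of $\mu$ go around a cycle, so $\supp\mu$ meets the entry of the corresponding block $\mathsf H^\kappa_\pm$. The projection of this intersection to $\Sigma$ is compact and open, so it contains a component of $\Sigma$. By Lemma~\ref{le:f}, $\supp\mu$ then meets the fiber of the gate over $p_\pm$. This fiber lies in $W^s(\sigma)$, so $\sigma\in\supp\mu$, a contradiction.

Thus all the physical measures are singular, and by Theorem~\ref{mthm:bound} there are exactly $2m$. \qed

\section{The bound on the number of singular physical measures}\label{sec:bound}

Let $\Lambda$ be a sectional-hyperbolic attracting set of a $C^1$ field $G$. With Section~\ref{sec:variation} in mind, we make all estimates uniform for $Y$ in a $C^1$ neighborhood $\cU$ of $G$. Flows and invariant manifolds refer to $Y$.

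\subsection{Stable foliation, cones and boxes}

The following facts are standard, once the trapping region $U$ and the neighborhood $\cU$ are small enough; see \cite{HPS,AM}, \cite[Section 2]{A21} and \cite[Section 4.1]{CY}.

\begin{enumerate}
\item[(P1)] The basin $\cB$ carries a continuous invariant foliation $W^{ss}$, with $C^1$ leaves tangent to a continuous invariant extension of $E^s$. Points in a leaf are forward asymptotic. The local leaves $W^{ss}_{loc}(x)$, $x\in U$, are open disks of uniform size depending continuously on $(x,Y)$. If $Y$ is H\"older-$C^1$, the holonomies are absolutely continuous \cite[Chapter 8]{BP}.

\item[(P2)] There are closed cone fields $\cC'\subset\cC$ on $U$, with $E^{cu}$ inside the interior of $\cC'$, whose width is as small as we wish compared with the angle between $E^s$ and $E^{cu}$. Call a subspace $V$ \emph{admissible} if $D\phi_t(V)\subset\cC$ for all $t\ge0$. Every subspace of $\cC'$ is admissible. After adjusting $K$ and $\theta$, admissible $2$-planes satisfy $|\det D\phi_t|V|\ge Ke^{\theta t}$. Also, $Y(x)\in E^{cu}_x$ for $x\in\Lambda_Y$.

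\item[(P3)] Each singularity $\sigma$ has a \emph{box} $V_\sigma=\{|x_s|\le\eta,\ |x_u|\le\eta\}\subset\interior U$ in adapted coordinates, and the boxes are disjoint. The points that stay in $V_\sigma$ form the disk $W^s_{loc}(\sigma)$, which depends continuously on $Y$ in the $C^1$ topology. All other interior points leave transversally through the \emph{exit face} $\{|x_u|=\eta\}$, at a time that is a $C^1$ function of the point.
\end{enumerate}
Let $R$ be the complement in $U$ of the open boxes of half size. It is compact, and no $Y\in\cU$ vanishes on it.

\subsection{Cells and sides}

A \emph{cell} is a nonempty open subset of $\cB$ that is invariant under the flow and is a union of leaves of $W^{ss}$. A \emph{side} of a Lorenz-like singularity $\sigma$ is a component of $W^s(\sigma)\setminus W^{ss}(\sigma)$, in the intrinsic topology. Each Lorenz-like singularity has two sides.

\begin{lemma}\label{le:sides}
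A cell that meets a side contains it. If $y\in W^s(\sigma)$ is a regular point with $Y(y)\in\cC$, then $\sigma$ is Lorenz-like, $y$ lies in a side, and $T_yW^s(\sigma)=E^s_y\oplus\RR Y(y)$.
\end{lemma}

\begin{proof}
Orbits in a side converge to $\sigma$ tangentially to the weak stable direction, so $Y\notin E^s$ on a side. Since a side has dimension $d_s+1$, its tangent space is $E^s\oplus\RR Y$, and the orbit of each leaf in it is relatively open. By connectedness, a side is the orbit of a single leaf. This proves the first claim.

On $W^{ss}(\sigma)$ we have $Y\in E^s$, and $W^s(\sigma)=W^{ss}(\sigma)$ if $\sigma$ is not Lorenz-like. As $E^s\cap\cC=\{0\}$, the second claim follows.
\end{proof}

\begin{lemma}\label{le:hopf}
Let $Y$ be H\"older-$C^1$. For each physical measure $\mu$ supported in $\Lambda_Y$, let $O(\mu)$ be the union of the leaves through the orbit of $D_\mu$.
\begin{enumerate}
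\item The sets $O(\mu)$ are pairwise disjoint cells, and $O(\mu)$ meets $B(\mu)$.
\item Every cell that meets $B(\mu)$ has full $\mu$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
The disk $D_\mu$ is transverse to $W^{ss}$ and has complementary dimension, so $O(\mu)$ is a cell. It meets $B(\mu)$ by Theorem~\ref{thm:known}(2). If $O(\mu)$ meets $O(\mu')$, a holonomy maps an open subset of some $\phi_t(D_\mu)$ onto an open subset of some $\phi_{t'}(D_{\mu'})$. By absolute continuity, some leaf meets both basins, and so $\mu=\mu'$.

If a cell $P$ meets $B(\mu)$, then $D_\mu\subset\supp\mu\subset\overline P$. The set $\overline P\cap\cB$ is invariant and is a union of leaves, so it contains the open set $O(\mu)$. Hence $P$ meets $O(\mu)$, and therefore $D_\mu$. As $P$ is open, $\mu(P)>0$, and ergodicity gives $\mu(P)=1$.
\end{proof}

\subsection{Growth of sheets}

Fix a small $r_0>0$. For $x\in R$, the \emph{normal disk} at $x$ is the image under $\exp_x$ of the ball of radius $2r_0$ in $Y(x)^\perp$. A \emph{sheet of radius $r\le r_0$ at $x$} is a $k$-dimensional $C^1$ disk $\Delta\subset U$ through $x$, contained in the normal disk, such that
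\begin{itemize}
\item $\exp_x^{-1}\Delta$ is a graph over the closed ball of radius $r$ in $T_x\Delta$, and
\item $T_u\Delta\oplus\RR Y(u)$ is admissible for every $u\in\Delta$.
\end{itemize}
Since $\cC$ is narrow and $r_0$ is small, these graphs have small slope.

For a tangent vector $v$ put $|v|_*=|Y\wedge v|$. Let $\gamma$ be a curve in a sheet, let $\tau\ge0$ be a $C^1$ function, and set $\tilde\gamma(a)=\phi_{\tau(a)}\gamma(a)$. Then $Y\wedge\tilde\gamma'=D\phi_\tau Y\wedge D\phi_\tau\gamma'$, so (P2) gives
\begin{equation}\label{eq:star}
|\tilde\gamma'|_*\ge Ke^{\theta\tau}|\gamma'|_* .
\end{equation}
No bound on the derivative of $\tau$ is needed. This lets us pass a whole sheet through a box.

\begin{lemma}\label{le:step}
After shrinking $\cU$, there are $T,\delta>0$ with the following property. If $\Delta$ is a sheet of radius $r\le\delta$ at $x$, then the forward orbit of $\Delta$ contains a sheet of radius $2r$ at some point $x_1\in R\cap\phi_T(U)$.

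If $\Delta$ is disjoint from the stable manifolds of the singularities, we may take $x_1=\phi_t(x)$ with $t\ge T$, where either $t=T$ or $\phi_{[T,t]}(x)$ lies in a box.
\end{lemma}

\begin{proof}
We first record an estimate, valid for any $T\ge2$ with a constant $c_0>0$ independent of $T$ and $Y$. Let $\Delta'$ be the part of a sheet lying over a ball of radius $r'$, and let $x'$ be the point over its center. Let $\tau:\Delta'\to[T-1,\infty)$ be $C^1$. Suppose that $\iota(u)=\phi_{\tau(u)}(u)$ takes its values in an exit face, or in the normal disk at $\iota(x')\in R$. Then the forward orbit of $\Delta'$ contains a sheet at $\iota(x')$ of radius
\begin{equation}\label{eq:radius}
\min\{r_0,\ c_0Ke^{\theta(T-1)}r'\}.
\end{equation}

Indeed, $|\cdot|_*$ is uniformly comparable to the Riemannian norm on normal disks and on exit faces. By \eqref{eq:star}, $\iota$ is an immersion, and the intrinsic distance from $\iota(x')$ to the boundary is at least a constant times $Ke^{\theta(T-1)}r'$. Slide a neighborhood of $\iota(x')$ along the orbits, for times less than $1$, into the normal disk. Admissibility is inherited because the total time is nonnegative. We obtain an immersed manifold whose tangent spaces are all close to one $k$-plane. Lifting the radial segments of that plane produces a graph of proportional radius, which proves \eqref{eq:radius}.

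Fix $T\geq2$ with $c_0Ke^{\theta(T-1)}\ge6$. Then take $\delta\le r_0/2$ so small that $\phi_T(\Delta)$ has very small diameter. There are two cases.

If $\phi_T(x)\in R$, then $\phi_T(\Delta)$ slides into the normal disk at $\phi_T(x)$ in time less than $1$. Apply \eqref{eq:radius} with $\Delta'=\Delta$.

Otherwise $\phi_T(\Delta)\subset\interior V_\sigma$ for some $\sigma$. We claim that $\Delta$ meets the $C^1$ disk $\phi_{-T}(W^s_{loc}(\sigma))$ in at most one point. At a common point, the tangent space of this disk is $E^s\oplus\RR Y$, by Lemma~\ref{le:sides}. If $\delta$ and $\cU$ are small, a chord joining two common points is therefore almost tangent to $E^s\oplus\RR Y$. But chords of $\Delta$ are almost contained in $\cC$ and almost orthogonal to $Y$, so they make a definite angle with that space. This proves the claim.

If there is no common point, let $\Delta'=\Delta$. If there is one, let $\Delta'$ be a part of $\Delta$ that avoids it and lies over a ball of radius $r/3$. For $u\in\Delta'$, let $\tau(u)$ be $T$ plus the exit time of $\phi_T(u)$ from $V_\sigma$. Now \eqref{eq:radius} gives a sheet of radius $2r$.
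\end{proof}

We need two further observations, one to start the iteration and one to end it.

First, let $P$ be a cell and let $x\in P$ lie in no stable manifold of a singularity. Such points exist, since those manifolds have zero volume. The orbit of $x$ returns to $R$ at arbitrarily large times, and is then close to $\Lambda_Y\cap R$. By (P2), at such a point $Y$ lies in a $d_{cu}$-plane inside the interior of $\cC'$. So $P$ contains small sheets at arbitrarily late points of the orbit of $x$.

Second, flowing a sheet of radius $\delta$ for a short time in both directions gives a $d_{cu}$-disk of uniform size, uniformly transverse to $E^s$. By (P1), there is $\rho>0$, independent of $Y\in\cU$, such that
\begin{equation}\label{eq:ball}
\begin{gathered}
\text{a cell containing a sheet of radius $\delta$ at }x\in R\cap\phi_T(U)\\
\text{contains the ball $B(x,\rho)$, and this ball lies in $U$.}
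\end{gathered}
\end{equation}

\begin{proposition}\label{pr:ball}
For $Y\in\cU$, every cell contains balls of radius $\rho$ that lie in $U$ and have centers arbitrarily close to $\Lambda_Y$.
\end{proposition}

\begin{proof}
Start with a small sheet in the cell and in $\phi_t(U)$, for a large $t$. Apply Lemma~\ref{le:step} until the radius reaches $\delta$, and use \eqref{eq:ball}.
\end{proof}

\begin{proposition}\label{pr:side}
Let $P$ be a cell. Suppose that some $x\in P$ lies in no stable manifold of a singularity, but $\omega(x)$ contains a singularity. Then $P$ contains a side.
\end{proposition}

\begin{proof}
Suppose that it does not. By Lemma~\ref{le:sides},
\begin{equation}\label{eq:avoid}
\text{no regular point $y\in P$ with $Y(y)\in\cC$ lies in the stable manifold of a singularity.}
\end{equation}
So the second part of Lemma~\ref{le:step} applies to every sheet in $P$ of radius at most $\delta$. Start from a sheet at a point of the orbit of $x$ and iterate, cutting the radius back to $\delta$ when necessary. We obtain points $x_j=\phi_{t_j}(x)\in R$, with $t_{j+1}\ge t_j+T$, such that $P$ contains a sheet of radius $\delta$ at $x_j$ for all large $j$. By \eqref{eq:ball}, $B(x_j,\rho)\subset P$.

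If the gaps $t_{j+1}-t_j$ were bounded by some $L$, then $\omega(x)$ would lie in the compact set $\phi_{[0,L]}(R)$, which has no singularities. So along a subsequence the gaps tend to infinity, the segments $\phi_{[T,\,t_{j+1}-t_j]}(x_j)$ lie in the same box $V_\sigma$, and $x_j$ converges to some $y\in R$.

Then $\phi_t(y)\in V_\sigma$ for all $t\ge T$, so $y\in W^s(\sigma)$. Moreover $Y(y)\in\cC$ because $\cC$ is closed, and $y\in B(x_j,\rho)\subset P$ for large $j$ in the subsequence. This contradicts \eqref{eq:avoid}.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm:bound}}

Let $\mu$ be a singular physical measure and take $x\in O(\mu)\cap B(\mu)$. Then $\omega(x)\supset\supp\mu$, so $\omega(x)$ contains a singularity and is not a single point. By Proposition~\ref{pr:side}, $O(\mu)$ contains a side. The cells $O(\mu)$ are pairwise disjoint and there are $2s_L$ sides. Hence $s\le2s_L$. \qed

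\section{Dependence on the vector field}\label{sec:variation}

\subsection{Counting cells}

Let $n(Y)$ be the largest number of pairwise disjoint cells of $Y$. It is bounded on $\cU$, by Proposition~\ref{pr:ball}.

\begin{proposition}\label{pr:cores}
Let $G$ be $C^1$ and $n=n(G)$. There are disjoint cells $P_1,\dots,P_n$ of $G$ with the following property. Given nonempty compact sets $C_i\subset P_i$, every cell of every field $Y$ sufficiently $C^1$ close to $G$ contains one of the $C_i$. In particular $n(Y)\le n(G)$.

If $G$ is H\"older-$C^1$, then $\Lambda$ supports exactly $n$ physical measures. They can be labelled so that $P_i$ meets $B(\mu_i)$ and $\mu_i(P_i)=1$.
\end{proposition}

\begin{proof}
Take disjoint cells $Q_1,\dots,Q_n$. Their union is dense in $\cB$, since otherwise the interior of its complement would be a further cell. By the same maximality, any two cells inside one $Q_i$ meet. So a finite intersection of cells inside $Q_i$ is a cell.

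Choose finitely many open balls $B_a\subset U$, each inside some $Q_i$, such that every ball of radius $\rho$ in $U$ contains one of them. Let $[B_a]_Y$ be the smallest cell of $Y$ containing $B_a$. A point $x$ belongs to it exactly when $\phi_t(x)\in\interior U$ and $W^{ss}_{loc}(\phi_tx)$ meets $\phi_{t'}(B_a)$, for some $t,t'\ge0$. By (P1), this condition is open in $(x,Y)$. Put
\[
P_i=\bigcap_{B_a\subset Q_i}[B_a]_G .
\]
Each $Q_i$ contains some $B_a$, by Proposition~\ref{pr:ball}, so $P_i$ is a cell inside $Q_i$. By compactness, $C_i\subset[B_a]_Y$ whenever $B_a\subset Q_i$ and $Y$ is close to $G$. By Proposition~\ref{pr:ball} again, every cell of $Y$ contains some $B_a$, and hence some $C_i$.

Now let $G$ be H\"older-$C^1$. Every cell meets some basin, by Theorem~\ref{thm:known}(1). Disjoint cells cannot meet the same basin, by Lemma~\ref{le:hopf}(2). So there are at least $n$ physical measures, and there are at most $n$ by Lemma~\ref{le:hopf}(1). The labelling follows.
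\end{proof}

\subsection{Proof of Theorem~\ref{mthm:generic}}

\subsubsection{Semicontinuity}

By Proposition~\ref{pr:cores}, the total number of physical measures equals $n(G)$ and is upper semicontinuous. The $n(G)-s(G)$ nonsingular ones are supported on distinct hyperbolic attractors. These have disjoint trapping regions free of singularities. The regions persist for nearby H\"older-$C^1$ fields, and each of them still supports a physical measure. So $n-s$ is lower semicontinuous, and $s$ is upper semicontinuous.

\subsubsection{The generic bound}

The set $\{s\le s_L\}$ is open by item (1). Every nonempty $C^r$ open subset of $\cV$ contains a field $G$ at which $n$ is minimal, and $n$ is then constant on a $C^r$ neighborhood of $G$. It suffices to prove $s(G)\le s_L$ for such a $G$.

Let $P_i$ and $\mu_i$ be as in Proposition~\ref{pr:cores}. If $\mu_i$ is singular, then $P_i$ contains a side, by Proposition~\ref{pr:side}. So it is enough to show that the two sides of a singularity cannot lie in different cells $P_i$. Suppose that the sides of $\sigma$ lie in $P_1$ and $P_2$. We will perturb $G$ so that these two cells merge.

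By Lemma~\ref{le:sides}, the compact set
\[
Z=\{y\in W^s_{loc}(\sigma)\cap\partial V_\sigma:\ G(y)\in\cC\}
\]
lies in $P_1\cup P_2$. Choose compact sets $C_i\subset P_i$ such that
\begin{itemize}
\item $\mu_i(\interior C_i)>0$ for every $i$;
\item $Z\subset\interior C_1\cup\interior C_2$;
\item both $\interior C_1$ and $\interior C_2$ meet $W^s(\sigma)$.
\end{itemize}
Put $C=\bigcup_iC_i$.

Let $w^+$ be a point where $W^u_{loc}(\sigma)$ meets the exit face. Let $w^-=\phi_{-2}(w^+)$, and let $V$ be a small neighborhood of $\phi_{-1}(w^+)$. Backward orbits of points of $V$ remain in $V_\sigma$ for a time that tends to infinity as $V$ shrinks. So, for small $V$, an orbit segment along which $G\in\cC$, which starts outside $V_\sigma$ and reaches $V$, must first enter $V_\sigma$ close to $Z$, and hence inside $C$.

Take a point $w\notin V_\sigma$, very close to $w^+$, in the basin of some $\mu_i$. Then $G(w)\in\cC'$, so $G\in\cC$ along the forward orbit of $w$. This orbit reaches $C$. By the previous paragraph, it does so before it can meet $V$.

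Let $b\ge0$ be a smooth function supported in $V$ and positive at $\phi_{-1}(w^+)$. In a chart containing $V$, put $Y_a=G+b\,a$ for $a\in\RR^{\dim M}$. The derivative of $a\mapsto\phi^{Y_a}_2(w^-)$ at $a=0$ is
\[
\int_0^2b(\phi_tw^-)\,D\phi_{2-t}(\phi_tw^-)\,dt ,
\]
which is invertible if $V$ is small. So $\phi_2^{Y}(w^-)=w$ for some $Y=Y_a$, and $Y\to G$ in the $C^r$ topology as $w\to w^+$. The backward orbit of $w^-$ is unchanged, and so is the orbit of $w$ until it reaches $C$. Hence the unstable manifold $W^u_Y(\sigma)$ meets $C$.

Since $n(Y)=n(G)$, Proposition~\ref{pr:cores} gives disjoint cells $P_i'\supset C_i$ of $Y$. One of them, say $P'_j$, meets $W^u_Y(\sigma)$. Both $P'_1$ and $P'_2$ are open invariant sets meeting $W^s_Y(\sigma)$. By the Inclination Lemma, their closures contain $W^u_Y(\sigma)$. So $P'_j$ meets both $P'_1$ and $P'_2$, which is impossible. \qed

\subsection{Proof of the corollaries}

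\begin{proof}[Proof of Corollary~\ref{mcor:attractor}]
Take $x\in\Lambda$ with $\omega(x)=\Lambda$. The set $\Lambda$ is not a point, since it contains the unstable manifolds of its singularities. By Proposition~\ref{pr:ball}, every cell of $G$ meets $\Lambda$, and hence contains $x$. So $n(G)=1$. By Proposition~\ref{pr:side}, the cell $P_1$ contains a side of some singularity $\sigma$.

Choose a compact set $C_1\subset P_1$ whose interior meets $W^s(\sigma)$. For $Y$ close to $G$, the set $C_1$ meets the stable manifold of the continuation $\sigma_Y$, and is contained in every cell of $Y$. The basin of an attracting set of $Y$ in $U$ is a cell, so that attracting set contains $\sigma_Y$.

If $Y$ is H\"older-$C^1$, then $n(Y)=1$ gives a unique physical measure. It is singular, since otherwise its support would be an attracting set without singularities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mcor:C1}]
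For $Y\in\cV$, let $\cG(Y)$ be the set of invariant probabilities $\nu$ on $\Lambda_Y$ such that
\[
h_\nu(\phi_1)\ge\int\log|\det D\phi_1|E^{cu}|\,d\nu .
\]
We use three known facts.
\begin{enumerate}
\item Lebesgue almost every point of $\cB$ has all its limit empirical measures in $\cG(Y)$, by \cite[Theorem F]{CYZ} applied to $\phi_1$. In particular $\cG(Y)$ contains every physical measure supported in $\Lambda_Y$.
\item Sectional-hyperbolic sets are entropy expansive at a locally uniform scale \cite[Theorem A]{PYY}. Hence entropy is upper semicontinuous in $(Y,\nu)$, and $\cG(Y)$ is a compact set depending upper semicontinuously on $Y$.
\item If $Y$ is $C^2$, then $\cG(Y)$ is the convex hull of the physical measures, by \cite[Theorem 3.2]{A22} and Ruelle's inequality.
\end{enumerate}

The number of nonsingular hyperbolic attractors in $\Lambda_Y$ is lower semicontinuous, by structural stability, and is at most $n(Y)$. So it is locally constant on an open and dense set. Let $G$ belong to this set and be a continuity point of $\cG$. Such fields form a residual subset of $\cV$.

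By Theorem~\ref{mthm:generic}, there are $C^2$ fields $Y_j$ converging to $G$ in the $C^1$ topology with $s(Y_j)\le s_L$. Pass to a subsequence along which $Y_j$ has a fixed number $p\le n(G)$ of physical measures $\mu^j_1,\dots,\mu^j_p$, the singular ones have the same indices, and $\mu_i^j\to\nu_i$. Then $\cG(G)$ is the convex hull of $\nu_1,\dots,\nu_p$. An ergodic physical measure of $G$ is an extreme point of $\cG(G)$, so it is one of the $\nu_i$.

If the measures $\mu^j_i$ are not singular, their supports are continuations of hyperbolic attractors of $G$, and so $\nu_i$ is not singular. Therefore $s(G)\le s_L$.
\end{proof}

This proof also bounds the total number of ergodic physical measures of a $C^1$ generic field by $n(G)$. In the setting of Corollary~\ref{mcor:attractor}, that number is one.

\end{document}
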